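# Weak inverse anisotropic mean curvature flow without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Della Pietra, Gavitone and Xia on existence, uniqueness and sharp gradient bounds for the weak inverse anisotropic mean curvature flow. Brouwer's theorem solves the Huisken–Ilmanen minimization problem under a Lipschitz constraint. A single comparison lemma then shows that the constraint is inactive, gives both gradient bounds, and proves uniqueness. No regularized equation and no elliptic regularity theory are used.

## 1. Introduction

Let $n\ge2$, let $F$ be a norm on $\mathbb R^n$, and let $F^\circ(x)=\sup_{\xi\ne0}\xi\cdot x/F(\xi)$ be its dual norm. The level-set equation of inverse anisotropic mean curvature flow is
$$\operatorname{div}F_\xi(\nabla u)=F(\nabla u).$$

For an open set $U$, let $\mathrm{Lip}_c(U)$ denote the Lipschitz functions with compact support in $U$. For $u$ locally Lipschitz in $U$ and $\zeta\in\mathrm{Lip}_c(U)$, put
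$$I_u(\zeta)=\int\big[F(\nabla u+\nabla\zeta)-F(\nabla u)+\zeta F(\nabla u)\big]\,dx .$$
We call $u$ a *weak solution* in $U$ if $I_u(\zeta)\ge0$ for all $\zeta\in\mathrm{Lip}_c(U)$. This is the definition of [HI, DGX]: $u$ minimizes $\varphi\mapsto\int [F(\nabla\varphi)+\varphi F(\nabla u)]$ under compactly supported perturbations. A solution is *proper* if $u(x)\to+\infty$ as $|x|\to\infty$.

Suppose $F$ is smooth away from $0$ and $\Omega$ is an open set with smooth boundary. The anisotropic mean curvature of $\partial\Omega$ is
$$H_F=\operatorname{div}F_\xi(\nabla w)\quad\text{on }\partial\Omega,\tag{1}$$
where $w$ is any smooth function with $\Omega=\{w>0\}$ and $\nabla w\ne0$ on $\partial\Omega$. Since $F_{\xi\xi}(\xi)\xi=0$, this is the tangential divergence of $F_\xi(\nu)$, with $\nu$ the unit normal pointing into $\Omega$. In particular it does not depend on $w$. Write $H_F^+=\max\{H_F,0\}$.

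**Theorem.** *Let $F$ be a norm that is smooth away from $0$. Let $\Omega\subset\mathbb R^n$ be open with smooth boundary, with $E=\mathbb R^n\setminus\Omega$ nonempty and bounded. There is exactly one $u\in C(\overline\Omega)$ that is a proper weak solution in $\Omega$ and vanishes on $\partial\Omega$. With $H^*=\max_{\partial\Omega}H_F^+$, it satisfies*
$$|u(x)-u(y)|\le H^*F^\circ(x-y)\qquad\text{for all }x,y\in\overline\Omega,\tag{2}$$
$$\limsup_{\Omega\ni x\to y}\frac{|u(x)-u(y)|}{F^\circ(x-y)}\le H_F^+(y)\qquad\text{for all }y\in\partial\Omega.\tag{3}$$
*In particular, $u$ is Lipschitz on $\overline\Omega$, and wherever its gradient exists (one-sidedly on $\partial\Omega$),*
$$F(\nabla u)\le \sup_{\partial\Omega}H_F^+\ \text{ in }\overline\Omega,\qquad F(\nabla u)\le H_F^+\ \text{ on }\partial\Omega.\tag{4}$$

This contains the main theorem of Della Pietra, Gavitone and Xia [DGX, Theorem 1.1]. They assume in addition that $D^2(F^2/2)$ is positive definite, which we do not need.

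### Previous proofs

For the Euclidean norm the result is due to Huisken and Ilmanen [HI], who used elliptic regularization. Moser [M] obtained the solution as the limit, as $p\downarrow1$, of $(1-p)\log v_p$ with $v_p$ $p$-harmonic. Kotschwar and Ni [KN] extended this construction to manifolds.

The proof in [DGX] follows Moser. Besides barriers and the uniqueness argument of [HI], it needs:

- existence and $C^{1,\alpha}$ regularity up to the boundary of anisotropic $p$-capacitary potentials;
- Harnack's inequality and an interior gradient estimate for them;
- a Bochner-type computation with an anisotropic Kato inequality;
- convergence of the energies as $p\downarrow1$.

Cabezas-Rivas, Moll and Solera [CMS] treat arbitrary norms and rougher initial sets, again through $p$-capacitary potentials, in a $BV$ framework. More recent work also proceeds by approximation. This includes the local anisotropic gradient estimate of [GWZ] and, in the isotropic case, the regularity theorem of [CL] and the existence theorem for continuous metrics of [FGP].

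### What is new

The contribution is the proof. It keeps the barriers and the uniqueness argument, and replaces all four items above by a short application of Brouwer's theorem. It rests on two observations.

1. The quantity $I_u(\varphi-u)$ is convex in $\varphi$, and it is upper semicontinuous in $u$ as long as $\|u-\varphi\|_\infty<1$. This suffices to solve the problem directly under a constraint $F(\nabla u)\le L$.
2. The comparison principle survives the constraint. The reason is that the dilation $v\mapsto\lambda^{-1}v(\lambda\,\cdot)$ makes a subsolution strict without changing its Lipschitz constant.

Imposing a Lipschitz constraint and removing it by barriers and translations is the classical Hilbert–Haar method; see Hartman and Stampacchia [HS] and [G, Chapter 1]. The covering argument in Lemma 1 is that of the Fan–Browder theorem [B]. Lemma 2 adapts [HI, Theorem 2.2], and the calibrations, truncations and barriers are of the kind used in [HI, DGX]. To my knowledge, the flow has not been constructed in this way before, even for the Euclidean norm. The method uses translations and dilations, so it is specific to flat space.

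We use without proof only Brouwer's fixed point theorem, the Arzelà–Ascoli theorem, weak lower semicontinuity of convex integrals, and the following elementary facts.

- We have $\xi\cdot x\le F(\xi)F^\circ(x)$. At points of differentiability, $\xi\cdot F_\xi(\xi)=F(\xi)$ and $F^\circ(F_\xi(\xi))=1$. The same holds with $F$ and $F^\circ$ interchanged.
- The gradient of a Lipschitz function exists a.e. and vanishes a.e. on each level set.
- For Lipschitz $u$ on $\mathbb R^n$, we have $F(\nabla u)\le L$ a.e. if and only if $|u(x)-u(y)|\le LF^\circ(x-y)$ for all $x,y$.

## 2. The constrained problem

In this section $F$ is any norm, and inequalities involving gradients hold almost everywhere. Since $I_u$ is convex and $I_u(0)=0$,
$$I_u(t\zeta)\le t\,I_u(\zeta)\qquad(0\le t\le1).\tag{5}$$

**Definition.** Let $0<L\le\infty$. A locally Lipschitz function $u$ on $U$ with $F(\nabla u)\le L$ is an *$L$-solution* in $U$ if
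$$I_u(\zeta)\ge0\quad\text{for all }\zeta\in\mathrm{Lip}_c(U)\text{ with }F(\nabla u+\nabla\zeta)\le L .$$
It is an *$L$-supersolution* if this is required only for $\zeta\ge0$, and an *$L$-subsolution* if it is required only for $\zeta\le0$. For $L=\infty$ we speak of weak solutions, weak supersolutions and weak subsolutions.

These notions are preserved by translation and by restriction to open subsets. A weak supersolution with $F(\nabla u)\le L$ is an $L$-supersolution, and likewise for subsolutions. Constants are weak solutions.

**Lemma 1 (existence).** *Let $U$ be bounded and open, and let $g$ be Lipschitz on $\mathbb R^n$ with $F(\nabla g)\le L<\infty$. Then*
$$\mathcal K=\{u\in\mathrm{Lip}(\mathbb R^n):\ F(\nabla u)\le L,\ \ u=g\text{ on }\mathbb R^n\setminus U\}$$
*contains an $L$-solution in $U$.*

*Proof.* The set $\mathcal K$ is nonempty, convex, and compact in the uniform metric. It suffices to find $u\in\mathcal K$ with $I_u(\varphi-u)\ge0$ for all $\varphi\in\mathcal K$. Suppose there is none. Then the sets
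$$O_\varphi=\{u\in\mathcal K:\ \|u-\varphi\|_\infty<1,\ \ I_u(\varphi-u)<0\},\qquad\varphi\in\mathcal K,$$
cover $\mathcal K$. Indeed, if $I_u(\varphi-u)<0$, then by (5) we may replace $\varphi$ by $u+t(\varphi-u)$ with $t>0$ small.

Each $O_\varphi$ is open in $\mathcal K$. To see this, let $u_k\to u\in O_\varphi$ in $\mathcal K$. The gradients are bounded, so $\nabla u_k\rightharpoonup\nabla u$ in $L^2(U)$ and
$$I_{u_k}(\varphi-u_k)=\int_UF(\nabla\varphi)-\int_U(1+u-\varphi)F(\nabla u_k)+o(1).$$
The weight $1+u-\varphi$ is positive. Weak lower semicontinuity therefore gives $\limsup_k I_{u_k}(\varphi-u_k)\le I_u(\varphi-u)<0$, so $u_k\in O_\varphi$ for large $k$.

Take a finite subcover $O_{\varphi_1},\dots,O_{\varphi_m}$ and a subordinate continuous partition of unity $\theta_1,\dots,\theta_m$. The map $u\mapsto\sum_i\theta_i(u)\varphi_i$ sends the convex hull of the $\varphi_i$ continuously into itself. By Brouwer's theorem it has a fixed point $u$. Convexity gives
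$$0=I_u\Big(\sum_i\theta_i(u)(\varphi_i-u)\Big)\le\sum_i\theta_i(u)\,I_u(\varphi_i-u)<0,$$
a contradiction. ∎

**Lemma 2 (comparison).** *Let $U$ be nonempty, bounded and open, and let $0<L\le\infty$. Let $u,v\in C(\overline U)$, where $v$ is an $L$-subsolution and $u$ is an $L$-supersolution in $U$. Then*
$$\max_{\overline U}(v-u)=\max_{\partial U}(v-u).$$

*Proof.* Suppose not. Choose $c$ strictly between the two maxima and put $D=\{x\in U:v-u>c\}$. Then $\overline D\subset U$ and $v-u=c$ on $\partial D$.

For $\lambda>1$ close to $1$, the function $\tilde v(x)=\lambda^{-1}v(\lambda x)$ is defined near $\overline D$ and is uniformly close to $v$ on $\overline D$. Fix such a $\lambda$ with
$$m:=\max_{\overline D}(\tilde v-u)>\max_{\partial D}(\tilde v-u).$$
We still have $F(\nabla\tilde v)\le L$. Testing $v$ with $y\mapsto-\lambda\zeta(y/\lambda)$ and substituting $y=\lambda x$ gives
$$\int\big[F(\nabla\tilde v-\nabla\zeta)-F(\nabla\tilde v)\big]\ \ge\ \lambda\int\zeta F(\nabla\tilde v)\tag{6}$$
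whenever $0\le\zeta\in\mathrm{Lip}_c(D)$ and $F(\nabla\tilde v-\nabla\zeta)\le L$.

For small $s>0$, the function $\zeta_s=(\tilde v-u-m+s)^+$ on $D$ belongs to $\mathrm{Lip}_c(D)$ and has maximum $s$. Put
$$A_s=\{\zeta_s>0\},\qquad \alpha(s)=\int_{A_s}F(\nabla u),\qquad\beta(s)=\int_{A_s}F(\nabla\tilde v).$$
The functions $\alpha$ and $\beta$ are finite and nondecreasing.

We have $\nabla\zeta_s=\nabla\tilde v-\nabla u$ on $A_s$ and $\nabla\zeta_s=0$ elsewhere. Hence $\zeta_s$ is admissible both in (6) and in the inequality $I_u(\zeta_s)\ge0$. Since $\zeta_s=\int_0^s\mathbf 1_{A_t}\,dt$, these two inequalities read
$$\lambda\int_0^s\beta(t)\,dt\ \le\ \alpha(s)-\beta(s)\ \le\ \int_0^s\alpha(t)\,dt .$$
The right side is at most $s\alpha(s)$, so $\beta(s)\ge(1-s)\alpha(s)$ for all small $s$. Therefore
$$\lambda(1-s)\int_0^s\alpha\ \le\ \lambda\int_0^s\beta\ \le\ \int_0^s\alpha .$$

Take $s$ so small that $\lambda(1-s)>1$. Then both integrals vanish, so $\alpha(t)=\beta(t)=0$ for $0<t<s$. Thus $\nabla\zeta_t=0$ a.e. As $\zeta_t$ has compact support, it vanishes identically. This contradicts $\max\zeta_t=t$. ∎

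**Lemma 3 (barriers and truncation).**

(a) *Let $b$ be a locally Lipschitz function and $z$ a locally Lipschitz vector field on $U$, with $F^\circ(z)\le1$ and $z\cdot\nabla b=F(\nabla b)$. If $\operatorname{div}z\le F(\nabla b)$, then $b$ is a weak supersolution. If $\operatorname{div}z=F(\nabla b)$, then $b$ is a weak solution.*

(b) *For $R>0$, the function $\psi(x)=(n-1)\log(F^\circ(x)/R)$ is a weak solution in $\mathbb R^n\setminus\{0\}$, and $F(\nabla\psi)=(n-1)/F^\circ$.*

(c) *If $v$ is a weak subsolution, then so is $\min\{v,T\}$ for every $T\in\mathbb R$.*

*Proof.* (a) We have $F(\nabla b+\nabla\zeta)\ge z\cdot(\nabla b+\nabla\zeta)=F(\nabla b)+z\cdot\nabla\zeta$. Integrating by parts gives $I_b(\zeta)\ge\int\zeta\,[F(\nabla b)-\operatorname{div}z]$.

(b) Apply (a) with $z=x/F^\circ(x)$. The quantities $\operatorname{div}z$, $z\cdot\nabla\psi$ and $F(\nabla\psi)$ all equal $(n-1)/F^\circ$.

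(c) Let $\zeta\le0$. On $\{v<T\}$ the integrands of $I_{\min\{v,T\}}(\zeta)$ and $I_v(\zeta)$ agree. On $\{v\ge T\}$ the first equals $F(\nabla\zeta)$, and the second is at most $F(\nabla\zeta)$ by the triangle inequality. Hence $I_{\min\{v,T\}}(\zeta)\ge I_v(\zeta)\ge0$. ∎

## 3. Proof of the Theorem

### Uniqueness

Let $u,v\in C(\overline\Omega)$ be proper weak solutions vanishing on $\partial\Omega$, and let $T>0$. For every sufficiently large ball $B$ centered at $0$, we have $\min\{v,T\}\le u$ on $\partial(\Omega\cap B)$. By Lemmas 3(c) and 2, the same holds in $\Omega\cap B$. Letting $B$ and then $T$ grow gives $v\le u$. By symmetry, $u=v$.

### Existence and estimates

Fix $\varepsilon>0$ and put $\Lambda=H^*+\varepsilon$.

**Step 1. The constrained solution.** Choose $w\in C^\infty(\mathbb R^n)$, equal to $1$ outside a compact set, such that $\Omega=\{w>0\}$ and
$$H_F^+<F(\nabla w)<H_F^++\varepsilon\quad\text{on }\partial\Omega.$$
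To obtain $w$, start from a smoothly truncated signed distance function $w_0$. Multiply it by a positive smooth function that is uniformly close on $\partial\Omega$ to the continuous function $(H_F^++\varepsilon/2)/F(\nabla w_0)$.

By (1) and continuity, there is $\delta\in(0,1)$ such that
$$\nabla w\ne0\quad\text{and}\quad\operatorname{div}F_\xi(\nabla w)<F(\nabla w)\qquad\text{in }N=\{0<w<\delta\}.$$
Choose $R\ge(n-1)/\varepsilon$ with $\{w\le\delta\}\subset\{F^\circ<R\}$. Let $\psi$ be as in Lemma 3(b), with $\psi(0)=-\infty$. For $T>0$ define
$$U_T=\Omega\cap\{\psi<T\},\qquad g_T=\min\{\psi^+,T\},\qquad b=w+T(w/\delta)^2 .$$
The set $U_T$ is bounded and contains $N$. Also $g_T=0$ on $E$ and $F(\nabla g_T)\le\varepsilon\le\Lambda$.

In $N$ we have $\nabla b=(1+2Tw/\delta^2)\nabla w$, and the factor is at least $1$. By Lemma 3(a) with $z=F_\xi(\nabla w)$, the function $b$ is a weak supersolution in $N$.

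Fix a finite $L>\max\{\Lambda,\ \sup F(\nabla b)\}$. Lemma 1 gives a Lipschitz function $u_T$ on $\mathbb R^n$ that is an $L$-solution in $U_T$ and equals $g_T$ outside $U_T$.

**Step 2. Comparison with the barriers.** Lemma 2, applied with constants, gives $0\le u_T\le T$. Comparing next with $\psi$ on the annulus $\{0<\psi<T\}\subset U_T$, we get
$$g_T\le u_T\le T\quad\text{on }\mathbb R^n.\tag{7}$$

We have $u_T=b=0$ on $\partial\Omega$, and $u_T\le T\le b$ on $\{w\ge\delta\}$. Comparison in $N$ therefore gives $u_T\le b$ on all of $\overline\Omega$. The function $b$ has bounded second derivatives, and $\nabla b=\nabla w$ on $\partial\Omega$. By Taylor's formula there is a constant $C$, depending only on $b$, such that
$$0\le u_T(x)\le\big(H_F^+(y)+\varepsilon\big)F^\circ(x-y)+C|x-y|^2\qquad(x\in\overline\Omega,\ y\in\partial\Omega).\tag{8}$$

**Step 3. The constraint is inactive.** We claim that
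$$u_T(x+h)-u_T(x)\le\Lambda F^\circ(h)+C|h|^2\qquad\text{for all }x,h\in\mathbb R^n.\tag{9}$$
Fix $h$. Both $u_T$ and $u_T(\cdot+h)$ are $L$-solutions in $V=U_T\cap(U_T-h)$. By Lemma 2 it suffices to prove (9) for $x\notin V$. There are three cases.

- If $x+h\notin U_T$, then by (7) the left side is at most $g_T(x+h)-g_T(x)\le\Lambda F^\circ(h)$.
- If $\psi(x)\ge T$, then $u_T(x)=T$ and the left side is at most $0$.
- Otherwise $x\in E$ and $x+h\in U_T$. Then $u_T(x)=0$, and the segment from $x$ to $x+h$ contains a point $y\in\partial\Omega$. Apply (8) to the points $x+h$ and $y$.

This proves (9). Now split $h$ into $k$ equal steps and add the resulting inequalities. The error term becomes $C|h|^2/k$. Letting $k\to\infty$ gives
$$|u_T(x)-u_T(y)|\le\Lambda F^\circ(x-y)\qquad\text{for all }x,y\in\mathbb R^n.\tag{10}$$

Thus $F(\nabla u_T)\le\Lambda<L$. For any $\zeta\in\mathrm{Lip}_c(U_T)$, the perturbation $t\zeta$ is therefore admissible for small $t>0$. By (5),
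$$0\le I_{u_T}(t\zeta)\le t\,I_{u_T}(\zeta).$$
Hence $u_T$ is a weak solution in $U_T$.

**Step 4. The functions $u_T$ fit together.** Let $S>T$. By (7), we have $u_T=\min\{u_S,T\}$ outside $U_T$. Lemma 2 in $U_T$, with $L=\infty$, gives $u_T\le u_S$. Together with Lemma 3(c), it also gives $\min\{u_S,T\}\le u_T$. Since $u_T\le T$, we conclude that
$$u_T=\min\{u_S,T\}\quad\text{on }\mathbb R^n.$$

Put $u=\sup_Tu_T$. This function vanishes on $E$, is finite, and satisfies (10). Moreover $u_T=\min\{u,T\}$ for every $T$. By (7) we have $u\ge\psi^+$, so $u$ is proper.

Every compact subset of $\Omega$ lies, for large $T$, in the open set $\Omega\cap\{u<T\}\subset U_T$, where $u=u_T$. Hence $u$ is a weak solution in $\Omega$. Near $\partial\Omega$ we have $u=u_1$, so (8) gives (3) with $H_F^+(y)+\varepsilon$ on the right.

By uniqueness, $u$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves (2) and (3).

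Finally, (4) follows by taking directional derivatives. At an interior point of differentiability, (2) gives $|\nabla u\cdot e|\le H^*F^\circ(e)$ for all $e$. At a boundary point $y$ of one-sided differentiability, (3) gives $|\nabla u(y)\cdot e|\le H_F^+(y)F^\circ(e)$ for all $e$ pointing into $\Omega$, and hence for all $e$ by symmetry and continuity. By duality these inequalities give (4). ∎

## 4. Remark on nonsmooth norms

Smoothness of $F$ and $\partial\Omega$ was used only to build the upper barrier $b$. The proof therefore also applies to crystalline norms under the interior Wulff ball condition, a setting where existence is due to [CMS].

Let $F$ be any norm. Let $E$ be a nonempty compact set that is a union of balls $W_c=\{F^\circ(\cdot-c)\le r\}$ of a fixed radius $r>0$. Then $\Omega=\mathbb R^n\setminus E$ carries a unique proper weak solution $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$, and $F(\nabla u)\le(n-1)/r$.

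To see this, take $\Lambda=(n-1)/r$, $L=2\Lambda$, and $R$ with $E\subset\{F^\circ<R\}$. Define $u_T$ and obtain (7) as before. For $W_c\subset E$, the function
$$b_c(x)=(n-1)\log\big(F^\circ(x-c)/r\big)$$
is an $L$-solution in $U_T$ and is nonnegative on $\partial\Omega$. Since $F^\circ(c)\le R-r$, it is at least $T$ on $\{\psi=T\}$. Lemma 2 gives $u_T\le b_c$ in $U_T$. Thus for $x\in U_T$ and $y\in W_c$,
$$u_T(x)\le(n-1)\log\big(1+F^\circ(x-y)/r\big)\le\Lambda F^\circ(x-y).$$
This replaces (8) in the third case of Step 3. The rest of the construction and the uniqueness proof are unchanged.
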